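\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2cm]{geometry}

\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\genset}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{The longest words in arc-generated semigroups have cubic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Each edge $(a,b)$ of a digraph $D$ on $n$ vertices defines an idempotent transformation, which sends $a$ to $b$ and moves nothing else. Let $\ell(D)$ be the largest word length of an element of the semigroup generated by these idempotents. Cameron, Castillo-Ramirez, Gadouleau and Mitchell found the maximum of $\ell(D)$ over acyclic digraphs, and asked whether the maximum over all digraphs is polynomially bounded. Known results on pebble motion imply the bound $O(n^6)$. We prove that the maximum is $\Theta(n^3)$ and, more generally, that it is $\Theta(\mu n^2)$ when the strong components have at most $\mu$ vertices. We also find the order of the maximum for each rank $r \ge 2$: it is $\Theta(n^2)$ for $r=2$, and $\Theta(n^3)$ for all $3 \le r \le n-1$. The proof extends the cubic bound of Kornhauser, Miller and Spirakis for pebble motion from undirected graphs to all digraphs.
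\end{abstract}

\section{Introduction}

Let $[n] := \{1, \dots, n\}$, and let $\Sing_n$ be the semigroup of non-invertible transformations of $[n]$, acting on the right. For distinct $a, b \in [n]$, the \emph{arc} $(a \to b)$ is the transformation that sends $a$ to $b$ and fixes every other point. A simple digraph $D$ on $[n]$ determines the \emph{arc-generated} semigroup
\[ \genset{D} := \genset{ (a \to b) : (a,b) \in E(D) } \le \Sing_n. \]
We use the notation of \cite{CCGM}. Thus $\ell(D,\alpha)$ is the least number of generators with product $\alpha \in \genset{D}$; its maximum over $\genset{D}$ is $\ell(D)$, and its maximum over the elements of rank $r$ is $\ell(D,r)$. Maximising these over all $D$ on $[n]$ gives $\ell_{\max}(n)$ and $\ell_{\max}(n,r)$. In addition, we write $\ell^{\mu}_{\max}(n)$ for the maximum of $\ell(D)$ over the digraphs on $[n]$ whose strong components have at most $\mu$ vertices. All constants implied by $O$, $\Omega$ and $\Theta$ are absolute.

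The algebraic structure of $\genset{D}$ is studied in \cite{EGM,HNP}. As for lengths, Howie \cite{H80} and Iwahori \cite{I77} computed $\ell(K_n,\alpha)$ for every $\alpha$, which gives $\ell(K_n) = \lfloor 3(n-1)/2 \rfloor$. Cameron, Castillo-Ramirez, Gadouleau and Mitchell obtained quadratic bounds for strong tournaments, and settled the case $\mu = 1$.

\begin{theorem}[\cite{CCGM}] \label{th:acyclic}
For $2 \le r \le n-1$, the maximum of $\ell(D,r)$ over the acyclic digraphs on $[n]$ is $\frac12 (n-r)(n+r-3) + 1$. In particular, $\ell^1_{\max}(n) = \frac12(n^2 - 3n + 4)$.
\end{theorem}

They also showed that $\ell_{\max}(n,1) = n-1$, and asked whether $\ell_{\max}(n)$ has a polynomial upper bound.

The closest results for general digraphs concern \emph{pebble motion}, where labelled pebbles slide along edges into empty vertices. Following the work of Wilson \cite{W74}, Kornhauser, Miller and Spirakis \cite{KMS} proved that a solvable instance on an undirected graph with $m$ vertices can be solved in $O(m^3)$ moves, and that this is best possible; see \cite{NS} for recent refinements. In a strong digraph every move can be undone \cite{ASCL,N23}, and Nebel \cite{N23} showed that $O(m^2)$ moves suffice for this, so that solutions of length $O(m^5)$ exist. A word in arcs is a pebble motion in which pebbles may also merge, and each strong component sees only $O(n)$ arrivals, departures and merges. These results therefore already imply $\ell_{\max}(n) = O(n^6)$. We determine the true order of growth.

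\begin{theorem} \label{th:main}
If the strong components of a digraph $D$ on $[n]$ have sizes $m_1, \dots, m_c$, then
\[ \ell(D) = O\big( n (m_1^2 + \dots + m_c^2) \big). \]
Furthermore, $\ell^{\mu}_{\max}(n) = \Theta(\mu n^2)$ for $1 \le \mu \le n$. In particular, $\ell_{\max}(n) = \Theta(n^3)$.
\end{theorem}

\begin{theorem} \label{th:rank}
We have $\ell_{\max}(n,2) = \Theta(n^2)$, and $\ell_{\max}(n,r) = \Theta(n^3)$ for $3 \le r \le n-1$.
\end{theorem}

To go from $n^6$ to $n^3$ we must avoid undoing moves one at a time, and we must avoid rearranging a whole component after each arrival, departure or merge. In Section \ref{sec:pebbles} we deal with the first point. We construct sequences of $O(m^2)$ moves that disturb the pebbles in a fixed way, and into which any transposition or $3$-cycle can be inserted. In Section \ref{sec:upper} we deal with the second point, by showing that most of the disturbance need not be corrected when it occurs, and we deduce the upper bounds. Section \ref{sec:lower} contains the matching constructions and an open problem.


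\section{Pebbles on strong digraphs} \label{sec:pebbles}

In this section $D$ is a strong digraph on $m$ vertices and $G$ is its underlying simple graph. Every bridge of $G$ occurs in $D$ in both directions, and every connected union of blocks of $G$ induces a strong subdigraph.

A \emph{configuration} places named pebbles on distinct vertices; the remaining vertices are \emph{holes}. A \emph{move} slides a pebble along an edge of $D$ into a hole. Let $d(X,Y)$ be the least number of moves leading from $X$ to $Y$, and write $X \sim Y$ if it is finite. For a permutation $\gamma$ of the pebbles, $X^\gamma$ is the configuration in which each pebble $p$ stands where $p\gamma$ stands in $X$. We may always treat surplus holes as dummy pebbles, whose moves are omitted.

\subsection{Shifts and rotations}

Let $b$ be an occupied vertex and $a$ a hole. Take a directed path from $b$ to $a$, move its last pebble to $a$, and move each of its other pebbles to the former position of the next one. This \emph{shift} takes fewer than $m$ moves, and its only effect on the set of holes is to replace $a$ by $b$. Hence $h$ holes can be brought to any $h$ vertices in at most $hm$ moves.

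A \emph{rotation} of a directed cycle containing a hole is any rearrangement of its pebbles that preserves their cyclic order. The following lemma is essentially \cite[Proposition 2]{N23}.

\begin{lemma} \label{le:rotation}
Any rotation of a directed cycle of length $L$ can be performed by moving each of its pebbles fewer than $3L$ times.
\end{lemma}
\begin{proof}
Lift the initial and final positions to integers $x_1 < \dots < x_j < x_1 + L$ and $y_1 < \dots < y_j < y_1 + L$, with $L \le y_1 - x_1 < 2L$. Then $0 < y_i - x_i < 3L$. If a pebble which has not reached its lifted target is blocked, then the pebble blocking it has not reached its own. As there is a hole, some such pebble can advance.
\end{proof}

In particular, a pebble can cross an edge of $G$ in either direction into a hole, at a cost of at most $3m^2$ moves, and $\sim$ is an equivalence relation. On a cycle with exactly one or two holes, a rotation can put the holes and one chosen pebble on any distinct vertices.

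We say that the passage from $X$ to $Y$ is \emph{reversible} if $d(X,Y)$ and $d(Y,X)$ are both $O(m^2)$, and that $\gamma$ is \emph{cheap} at $X$ if $d(X,X^\gamma) = O(m^2)$. Both properties survive a bounded number of compositions. Since moves ignore the names of pebbles, a reversible passage preserves cheapness. A sequence of rotations of cycles of total length $O(m)$ is reversible.

Call a directed cycle \emph{long} if its length is at least $3$.

\begin{lemma} \label{le:long}
Every edge $uv$ of $G$ which is not a bridge lies on a long cycle.
\end{lemma}
\begin{proof}
If $uv$ lies on no long cycle, then $(u,v)$ and $(v,u)$ are both in $D$, and after their deletion neither of $u,v$ reaches the other. Every vertex is still reached from one of $u,v$, and reaches one of them, necessarily the same one. So there are now two strong components with no edge between them, and $uv$ is a bridge.
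\end{proof}

\subsection{Exchanges with two holes}

Suppose that a vertex $v$ and a neighbour $y$ are holes, and that $p$ and $q$ stand on two other neighbours of $v$. Then six moves along edges of $G$ exchange $p$ and $q$: take $q$ to $y$, then $p$ to the old place of $q$, and then $q$ to the old place of $p$. We call this a \emph{claw exchange}.

\begin{lemma} \label{le:two}
Let $N$ be a set of at least three vertices which induces a strong subdigraph with bridgeless underlying graph, and which contains exactly two holes. Let $p$ be a pebble outside $N$, on a neighbour of some $v \in N$. Then $(p\ q)$ is cheap for every pebble $q$ in $N$.
\end{lemma}
\begin{proof}
A \emph{chain} is a sequence of long cycles of $N$ in which consecutive cycles meet. By Lemma \ref{le:long}, any two vertices or long cycles are joined by a chain. In a shortest such chain each vertex lies on at most two cycles, so a bounded number of rotations of each cycle is a reversible passage.

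Take a shortest chain from a hole to $q$, with last cycle $C$. Rotations of the earlier cycles bring the hole to $C$ without moving $q$. If the other hole is not on $C$, bring it in the same way, without touching $C$, to a long cycle $C'$ that meets $C$. Then do the following.
\begin{description}
\item[($\ast$)] Let $u$ be the first vertex of $C$ after this hole along $C'$. Rotate $C$ so that $u$ holds a pebble other than $q$. Bring the hole to $u$ by a rotation of $C'$ that changes only the segment from the hole to $u$.
\end{description}
Now $q$ and both holes are on $C$.

They can be passed to any long cycle $C'$ meeting $C$ with at most five rotations. If $|C \cap C'| \ge 2$, rotate $q$ and a hole into $C \cap C'$. If $C \cap C' = \{w\}$, rotate $C$ to put a hole on $w$, rotate $C'$ to move it off $w$, and rotate $C$ to put $q$ on $w$. In either case, finish if necessary by ($\ast$), with $C$ and $C'$ interchanged.

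Following a shortest chain, we take $q$ and the holes to a long cycle through $v$. We put $q$ on the predecessor of $v$, and the holes on $v$ and its successor. There $(p\ q)$ is a claw exchange.
\end{proof}

\begin{definition}
A \emph{knot} is a component of the graph obtained from $G$ by deleting all bridges, provided that it has at least three vertices or is a vertex of degree at least $3$ in $G$. The \emph{hub} of a knot consists of the knot and its neighbours. A \emph{corridor} leaving a knot is a path $e = (v_1, \dots, v_k)$ of bridges, $k \ge 2$, such that $v_1$ is in the knot, $v_2, \dots, v_{k-1}$ have degree $2$, and $v_k$ is a leaf or belongs to a knot. In the last case $e$ is \emph{inner}. We denote by $W_e$ the set consisting of $v_1$ and the component of $v_2$ after deleting the edge $v_1v_2$.
\end{definition}

If $G$ has a bridge, then every hub has at least four vertices. The sizes of the hubs, and those of the corridors, add up to $O(m)$.

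\begin{lemma} \label{le:hub}
Suppose that $G$ has a bridge, and let $J$ be a hub with two specified holes. The contents of any two other vertices of $J$ can be exchanged, with no further change, by $O(|J|^2)$ moves within $J$.
\end{lemma}
\begin{proof}
Work in the digraph induced by $J$, with any other holes as dummies. If the knot $N$ is a single vertex, at most one move empties it, and then every transposition is a claw exchange. Otherwise a bounded number of moves along edges of $G$ brings both holes into $N$. Then every transposition is a product of at most three of those given by Lemma \ref{le:two}.
\end{proof}

\subsection{Routines for bridgeless graphs}

A sequence of moves from $X$ to $Y$ \emph{offers} $\gamma$ \emph{at cost} $c$ if $d(X,Y^\gamma)$ exceeds its length by at most $c$. For example, it offers at cost $O(m^2)$ any permutation that is cheap at some moment along it. If successive segments offer $\gamma_1, \gamma_2, \dots$, then the whole sequence offers $\gamma_1\gamma_2\cdots$, and the costs add.

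\begin{definition}
For $t \in \{2,3\}$, a \emph{$t$-routine} is a sequence of $O(m^2)$ moves which restores the set of holes and offers every $t$-cycle of pebbles at cost $O(m^2)$.
\end{definition}

We can add shifts at the beginning and at the end. So, to construct a routine for a given number of holes, we may start from any convenient set of holes and need not restore it.

We use two standard facts. If the supports of two permutations share exactly one point, their commutator is a $3$-cycle. A set of $3$-cycles whose supports form a connected hypergraph generates the alternating group on their union. We also use Wilson's theorem \cite{W74}: on a $2$-connected undirected graph with one hole, other than a cycle and one exceptional graph on seven vertices, every even permutation of the pebbles can be achieved. Commutators like those below appear in \cite{W74,KMS,N23}, and the ear decomposition in \cite{WG}.

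\begin{lemma} \label{le:one}
If $G$ is $2$-connected and not a cycle, and $m \ge 9$, then there is a $3$-routine for one hole.
\end{lemma}
\begin{proof}
Sending the hole once backwards round a directed cycle advances the pebbles cyclically on the other vertices of that cycle. Every power of this permutation is cheap.

\medskip\noindent
\textbf{Case 1:} $D$ has a directed Hamiltonian cycle. Since it has a chord, we may write it as $o, z_1, \dots, z_k, x_1, \dots, x_i$, where $(z_k,o) \in E(D)$, $k \ge 2$ and $i \ge 1$. Put the hole on $o$, and let
\[ \rho := (z_1 \dots z_k\ x_1 \dots x_i), \qquad \sigma := (z_1 \dots z_k). \]
Then $\eta := \rho\sigma^{-1} = (z_k\ x_1 \dots x_i)$ and $\sigma^{-1}\eta^{-1}\sigma\eta = (z_k\ x_1\ z_1)$. The conjugates of this $3$-cycle by powers of $\sigma$ are cheap, all move $x_1$, and cover $K := \{z_1, \dots, z_k, x_1\}$. Any $3$-cycle on $K$ lies in the group, of bounded order, generated by three of them, so it is cheap.

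Let $c$ be the pebble on $z_1$, and let $p^+$ be the successor of $p$ in the cyclic order of the other pebbles. The permutation $\rho^{k-1}\sigma$ takes $O(km)$ moves. It fixes $c$ and advances the other pebbles cyclically by $k-1$ places along $z_2, \dots, z_k, x_1, \dots, x_i$. Perform it $\lceil m/(k-1) \rceil$ times. This takes $O(m^2)$ moves, and each pair $p, p^+$ is in $K$ at the start of some repetition. So this sequence offers all $(c\ p\ p^+)$ at cost $O(m^2)$, and it can be repeated with the same $c$ and the same cyclic order. Any $3$-cycle lies in the group generated by three of the $(c\ p\ p^+)$, so a bounded number of repetitions is a $3$-routine.

\medskip\noindent
\textbf{Case 2:} $D$ has no directed Hamiltonian cycle. We show that all $3$-cycles are cheap. Let $B_1$ be a longest directed cycle. As long as $B_j$ is not spanning, form $B_{j+1}$ by adding an \emph{ear}: a directed path with distinct ends in $B_j$ and nonempty interior outside $B_j$. An ear exists. Otherwise, for each $x \notin B_j$, all paths from $B_j$ to $x$ and from $x$ to $B_j$ that meet $B_j$ once would meet it in the same vertex. This vertex would be constant on each component of $G - B_j$, and so would be a cut vertex. The process ends with a spanning subdigraph $B_r$, $r \ge 2$, with at most $2m$ edges.

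\begin{claim} \label{cl:transitive}
If the hole and a pebble $p$ are in $B_j$, a reversible passage within $B_j$ takes them to any two distinct vertices of $B_j$.
\end{claim}
\begin{proof}
As in Lemma \ref{le:two}, a reversible passage puts the hole on a directed cycle with $p$. The same applies to the target position. Each ear lies on a directed cycle that uses an earlier edge. So any two directed cycles of $B_j$ are joined by a sequence of directed cycles in which consecutive ones share an edge. In a shortest such sequence each edge occurs at most twice, so the total length is at most $4m$. Rotate each cycle in turn to put $p$ and the hole on an edge of the next, and rotate the last one into the required position.
\end{proof}

\begin{claim} \label{cl:pairs}
A reversible passage takes any unordered pair of pebbles, and the hole, to a fixed position.
\end{claim}
\begin{proof}
Let the last ear start at $a$, let $y$ be an interior vertex of it, and let $C$ be a directed cycle of $B_r$ containing it. As $C$ is not Hamiltonian, there is $w \in B_{r-1} \setminus C$. Put one of the two pebbles on $y$ and the hole on $a$. If the other pebble is also interior to the ear, rotate $C$, keeping the hole on $a$, so that exactly one of them is. By Claim \ref{cl:transitive} for $B_{r-1}$, put the one in $B_{r-1}$ on $w$, with the hole on $a$. Then rotate $C$ to put the other on $y$.
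\end{proof}

\begin{claim}
Some $3$-cycle is cheap.
\end{claim}
\begin{proof}
If $|B_1| \le 8$, then every ear has at most six interior vertices. So some $B_j$ with $j \ge 2$ has between $9$ and $14$ vertices, and Wilson's theorem and Lemma \ref{le:rotation} give a $3$-cycle in a bounded number of moves. Otherwise, write $B_1$ as $o, z_1, \dots, z_k, x_1, \dots, x_i$ and the first ear as $z_k, y_1, \dots, y_j, o$. Here $i \ge j \ge 1$, since $B_1$ is longest. With the hole on $o$, let
\[ \rho := (z_1 \dots z_k\ x_1 \dots x_i), \qquad \sigma := (z_1 \dots z_k\ y_1 \dots y_j), \qquad \gamma := \rho^{-1}\sigma^{-1}\rho\sigma. \]
If $k = 1$, then $\gamma$ is a $3$-cycle. If $k \ge 2$, then $\gamma = (z_1\ z_2)(x_1\ y_1)$. Three residues have at most seven differences and $i + k \ge 8$, so some power of $\rho$ maps $\{z_1,z_2,x_1\}$ to a disjoint set. The supports of $\gamma$ and of its conjugate by this power share only $y_1$, and their commutator is a $3$-cycle.
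\end{proof}

By Claim \ref{cl:pairs}, any two pebbles therefore lie in the support of a cheap $3$-cycle. Finally, $(p\ q\ q')$ belongs to the group generated by two such $3$-cycles, one for $p,q$ and one for $q,q'$.
\end{proof}

\begin{lemma} \label{le:bridgeless}
If $G$ is bridgeless and not a cycle, $m \ge 9$ and $h \ge 2$, then there is a $2$-routine for $h$ holes.
\end{lemma}
\begin{proof}
Using dummies, assume that $h = 2$. If $G$ is $2$-connected, start where a claw exchange $\tau_0$ is possible. Treat one hole as a dummy and run the $3$-routine twice. This suffices, because every transposition is $\tau_0$ times at most two $3$-cycles.

Otherwise $G$ is the union of two bridgeless graphs $G_1$, $G_2$ meeting in a cut vertex $v$. Let $z_i$ be a neighbour of $v$ in $G_i$, and start with holes on $v$ and $z_1$. By Lemma \ref{le:two}, the pebble $c$ on $z_2$ can be cheaply exchanged with any pebble in $G_1$. After moving $c$ through $v$ to $z_1$, the same holds for $G_2$. Hence every transposition is cheap.
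\end{proof}

\subsection{Routines for graphs with bridges}

Crossing a corridor may require many holes. We shall fetch them by shifts, without trying to undo their effect on the pebbles.

\begin{lemma} \label{le:tree}
Let $h \ge 2$. Suppose that $G$ has a bridge and a knot, that every inner corridor has fewer than $h$ vertices, and that every other corridor has at most $h$. Then there is a $2$-routine for $h$ holes.
\end{lemma}
\begin{proof}
We may assume that there is a pebble. The knots and inner corridors form a tree; choose a root. Consider a knot $N$ with hub $J$. If $N$ is the root, let $W := V(G)$, $e := \emptyset$ and $k := 0$. Otherwise let $e$ be the corridor from its parent to $N$, with $k$ vertices, and let $W := W_e$. Let $e_1, e_2, \dots$ be the other corridors leaving $N$, where $e_i$ has $k_i$ vertices, and put $W_i := W_{e_i}$. The set $W \setminus J$ is the disjoint union of the \emph{branches} $e \setminus J$ and $W_i \setminus J$. Any path meets $J$ in a subpath or not at all, and a path between different branches has at least three vertices in $J$.

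A configuration is \emph{ready} for $N$ if all $h$ holes are in $W$, if $J$ contains a pebble and at least two holes, and if, when $N$ is not the root, $e$ is empty and $J \setminus e$ contains a hole.

\begin{claim} \label{cl:handover}
Suppose that a configuration is ready for $N$, and that $N$ has a parent with hub $J_0$. Then any pebble $c_0$ in $J_0$ can be exchanged with any pebble $c$ in $J$, with no further change, in $O(|J_0|^2 + k + |J|^2)$ moves.
\end{claim}
\begin{proof}
Let $e = (v_1, \dots, v_k)$. Each of the two hubs contains two vertices of $e$, which are holes. By Lemma \ref{le:hub}, put $c_0$ on a neighbour $x \notin e$ of $v_1$, and put $c$ and a hole on neighbours $y', y \notin e$ of $v_k$. Move $c_0$ through $e$ to $y$, then $c$ to $x$, and then $c_0$ to $y'$. All but six of these steps use bridges, and those six can be made by rotations in $J_0$ or $J$. Finally undo the initial exchanges.
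\end{proof}

Given a configuration ready for $N$ and a pebble $c$ in $J$, we construct a \emph{tour} of $N$ with \emph{courier} $c$. This is a sequence of moves within $W$ which ends in a ready configuration with $c$ in $J$, and which offers $(c\ p)$ for every other pebble $p$ in $W$. The construction is by induction from the leaves of the tree. At first we ignore $c$ and proceed as follows.
\begin{description}
\item[(a)] Reserve two holes of $J$, namely those on $e$ if $N$ is not the root. While $J$ has another hole and $W \setminus J$ has a pebble, shift from the latter to the former. No pebble leaves $J$. If more than two holes remain in $J$, then all the pebbles of $W$ are in $J$ and the configuration is ready; by Lemma \ref{le:hub} the tour is complete. Otherwise $J$ has exactly two holes, and we continue.

\item[(b)] For each $i$ in turn, put these two holes on $e_i$ by at most two shifts within $J$. Shift from $W_i \setminus J$ to $W \setminus (W_i \cup J)$ until $W_i$ is empty or contains all $h$ holes. If $W_i$ is not empty, then $|W_i| > h$, so $e_i$ is inner and $h \ge k_i + 1$. In this case at most $k_i$ shifts with ends in $W_i \setminus J$ make the configuration ready for the knot at the other end of $e_i$. Perform a tour of that knot, with any courier $c_i$. It ends with $e_i$ empty, and does not touch the pebbles of $J \setminus e_i$.

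\item[(c)] If $N$ is not the root, put the two holes of $J$ on $e$. There are $h - 2 \ge k-1$ holes in $W \setminus J$. Empty the rest of $e$ by shifts with ends in $W \setminus J$, and then shift from a pebble of $J$ to a hole outside $J \cup e$. The configuration is ready again.
\end{description}
Each shift listed in (b) and (c) starts with $|J| - 2$ pebbles in $J$, and removes at most one of them from $J$. Divide these shifts into consecutive runs of $|J| - 3 \ge |J|/4$, the last run possibly being shorter. During each run some pebble stays in $J$. Just before the run, exchange $c$ with such a pebble, by Lemma \ref{le:hub}. This keeps $c$ in $J$ and completes the construction.

Now let $p \ne c$ be a pebble in $W$. If $p$ is in $J$ just before or after one of the listed shifts, then Lemma \ref{le:hub} offers $(c\ p)$ at that moment. Otherwise $p$ stays in one branch $W_i \setminus J$. Indeed, a shift between different branches occurs only when $J$ has two holes; its path then contains a pebble of $J$, so no pebble passes right through $J$. Hence $p$ is in $W_i$ during the tour with courier $c_i$. Claim \ref{cl:handover} offers $(c\ c_i)$ before and after that tour. So either $p = c_i$, or we are offered $(c\ c_i)(c_i\ p)(c\ c_i) = (c\ p)$.

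Altogether an offer uses Claim \ref{cl:handover} at most twice for each corridor on a path in the tree, and Lemma \ref{le:hub} at most once more. Its cost is therefore $O(m^2)$.

It remains to bound the length of a tour of the root. Each knot is toured at most once, and the number of shifts listed for $N$ is
\[ O\Big( |J| + k + \sum_i k_i + \sum_i \min\{ |W_i|, |W \setminus W_i| \} \Big). \]
Each takes at most $|W|$ moves, and the exchanges add $O(|J|)$ moves per shift and $O(|J|^2)$ more. Summed over all knots, the first three terms contribute $O(m^2)$ moves. For the fourth,
\[ |W| \min\{ |W_i|, |W \setminus W_i| \} \le 2 |W_i| \, |W \setminus W_i| \le 4 |W_i \setminus N| \, |W \setminus W_i|. \]
The sets $(W_i \setminus N) \times (W \setminus W_i)$, for all $N$ and $i$, are pairwise disjoint, so these terms add up to at most $4m^2$.

Since $(p\ q) = (c\ p)(c\ q)(c\ p)$, three successive tours of the root with the same courier give a $2$-routine.
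\end{proof}


\section{Upper bounds on the lengths of words} \label{sec:upper}

Let $D$ still be a strong digraph on $m$ vertices. An \emph{event} inserts or removes at most one pebble, and renames at most one other pebble. It specifies the names and vertices involved, and names are never reused. A \emph{history} is a sequence of configurations
\[ X_0 \sim Y_0, \quad X_1 \sim Y_1, \quad \dots, \quad X_T \sim Y_T, \]
where $X_{t+1}$ is obtained from $Y_t$ by an event. Its \emph{length} is $\sum_t d(X_t,Y_t)$. The main work of this section is the following theorem.

\begin{theorem} \label{th:history}
For every history, there is a history of length $O((T+m)m^2)$ with the same $X_0$, the same $Y_T$ and the same events.
\end{theorem}

If $G$ is a path or a cycle, or if $m \le 8$, then $d(X,Y) = O(m^2)$ whenever $X \sim Y$; for a cycle use Lemmas \ref{le:rotation} and \ref{le:long}. We exclude these cases in the next two subsections. Thus $G$ has a knot.

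\subsection{Zones}

We need the decomposition into independent puzzles due to Kornhauser, Miller and Spirakis \cite{KMS}. We prove it in a form that allows the number of holes to vary.

\begin{definition}
The \emph{zones of level $1$} are the blocks of $G$ with at least three vertices. For $h \ge 2$, join two knots if they are linked by a corridor with fewer than $h$ vertices. A \emph{zone of level $h$} consists of the knots in one connected class, together with the vertices $v_1, \dots, v_{\min\{h,k\}}$ of each corridor $(v_1, \dots, v_k)$ leaving them. Those corridors with $k \ge h$ are its \emph{exits}.
\end{definition}

Every zone $Z$ lies in a zone of the next level, its \emph{parent}, whose class of knots includes the knots that define or contain $Z$. Each component of $G - Z$ has just one neighbour in $Z$. Let $\kappa$ be the largest number of vertices in a corridor, or $1$ if there is none. For $h > \kappa$ the only zone is $G$. For $2 \le h \le \kappa$ every zone has an exit, and the zones form a tree whose edges are the inner corridors with at least $h$ vertices; so there are $O(m/h)$ of them. For such a zone put
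\[ s(Z) := |Z| - h \ge 2. \]
By Lemmas \ref{le:bridgeless} and \ref{le:tree}, every zone of level $h \ge 2$ has a $2$-routine for $h$ holes. In particular, when it contains $h$ holes, its pebbles can be permuted at will.

\begin{lemma} \label{le:zones}
Let $Z$ be a zone of level $H$, and let $X$ have $h \le H$ holes.
\begin{description}
\item[(i)] All configurations equivalent to $X$ whose holes lie in $Z$ have the same set $A_Z(X)$ of pebbles in $Z$.
\item[(ii)] If there are at most $H$ holes before and after an event, then $A_Z$ gains at most two elements and loses at most two.
\item[(iii)] The sets $A_{Z'}(X)$, for the zones $Z'$ of level $h \ge 1$, are disjoint. If $X^\gamma \sim X$, then $\gamma$ preserves each of them and fixes all other pebbles. Whenever the holes have been brought into $Z'$, the restriction of $\gamma$ to $A_{Z'}(X)$ can be performed within $Z'$.
\end{description}
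\end{lemma}
\begin{proof}
We prove (i) and (iii) first; they are clear for levels above $\kappa$. With one hole, a hole that leaves a block $B$ at $v$ can only return at $v$, and $B - v$ is unchanged meanwhile. This gives (i) for $H = 1$, and shows that $\gamma$ acts on $A_B(X)$ as a sequence of moves within $B$ does. Count the bridges as blocks too. Every pebble belongs to some $A_B(X)$, since the hole can be brought next to it. As $\sum_B (|B| - 1) = m-1$, these sets partition the pebbles, and those of the bridges are singletons. This gives (iii) for $h = 1$.

Now let $e = (v_1, \dots, v_k)$ be a corridor and $h \le j \le k$. List the pebbles outside $W_e$, then those on $e$ in order, then those in $W_e \setminus e$. Let $F_{e,j}$ consist of the last $|W_e| - j$. There are at least $|W_e| - h$ pebbles in $W_e$ and at most $|W_e| - k$ in $W_e \setminus e$, so $F_{e,j}$ does not depend on the list. For any move, some list is valid both before and after it. Hence $F_{e,j}$ is invariant. When the holes are in $Z$, the pebbles outside $Z$ are those in the sets $F_{e,H}$, for the exits $e$ of $Z$. This proves (i).

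Let $2 \le h \le \kappa$. If $Z'$ and $Z''$ are distinct zones of level $h$, then $Z'' \subseteq W_e$ for some exit $e$ of $Z'$. So $A_{Z''}(X) \subseteq F_{e,h}$ is disjoint from $A_{Z'}(X)$. If $X^\gamma \sim X$, then $\gamma$ preserves every $F_{e,j}$, and hence every $A_{Z'}(X)$. Call a pebble \emph{stuck} if it is the element of $F_{e,j} \setminus F_{e,j+1}$ for some $e$ and $h \le j < k$; such pebbles are fixed by $\gamma$. Suppose that $p$ is not stuck and $p \notin A_{Z'}(X)$. Then $p \in F_{e,h}$ for an exit $e$ of $Z'$, and so $p \in F_{e,k}$. Thus $e$ is inner. If $\bar e$ is its reverse, then $F_{\bar e,h}$ is the complement of $F_{e,k}$, because $|W_e| + |W_{\bar e}| = m + k$; so $p \notin F_{\bar e,h}$. Pass to the zone at the other end of $e$ and repeat. This walk in the tree of zones never turns back, so it ends at a zone $Z''$ with $p \in A_{Z''}(X)$. This proves (iii).

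For (ii), it suffices to show that removing a pebble $p$ deletes one element of $A_Z$ and adds none. Bring the holes into $Z$ and remove $p$. If the new hole is outside $Z$, shift to it from a pebble of $Z$. One pebble leaves $Z$ and none enters.
\end{proof}

\begin{lemma} \label{le:additive}
The values of $s$ on the children of a zone $Z$ of level $h+1$, where $2 \le h < \kappa$, add up to at most $s(Z)$. If $\kappa \ge 2$, its values on the zones of level $\kappa$ add up to at most $m$.
\end{lemma}
\begin{proof}
Let $X$ have its $h$ holes on the first $h$ vertices of an exit of $Z$. The sets $A_{Z'}(X)$, for the children $Z'$, are disjoint subsets of $A_Z(X)$, which has $s(Z) + 1$ elements. The pebble on the next vertex of the exit is in $A_Z(X)$ and is stuck. It lies in no $A_{Z'}(X)$, since these sets have at least two elements and can be permuted at will. The second statement follows from disjointness.
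\end{proof}

\subsection{Short histories}

The next lemma will correct the disturbance caused by routines. The order of the quantifiers matters, because the disturbance depends on how many times each routine is run.

\begin{lemma} \label{le:window}
Let $S \subseteq U = A_1 \cup \dots \cup A_r$, where $2|A_i| \ge |U| + 3|S|$ for all $i$. There are integers $j_1, \dots, j_r \ge 0$, with sum $2|S|$, such that the following holds. For any $\pi_i \in \Sym(A_i)$ there are $\gamma_i \in \Sym(A_i)$ such that $\gamma_i$ is a product of $j_i$ transpositions of $A_i$, and $\gamma_1\pi_1 \cdots \gamma_r\pi_r$ fixes every point of $S$.
\end{lemma}
\begin{proof}
For $p \in S$, let $f(p)$ and $l(p)$ be the first and last $i$ with $p \in A_i$. Put $j_i := |f^{-1}(i)| + |l^{-1}(i)|$. Given the $\pi_i$, let $\theta_i := \pi_1 \cdots \pi_{i-1}$, $R_i := A_i\theta_i^{-1}$ and $p^* := p\theta_{r+1}^{-1}$. With $\gamma_i' := \theta_i\gamma_i\theta_i^{-1} \in \Sym(R_i)$, we need $\gamma_1' \cdots \gamma_r'$ to map $p$ to $p^*$ for all $p \in S$. Note that $f(p)$ is the first $i$ with $p \in R_i$, and $l(p)$ is the last $i$ with $p^* \in R_i$.

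Any two of the $R_i$ share at least $3|S|$ points. So we can choose distinct points
\[ x_p \in (R_{f(p)} \cap R_{l(p)}) \setminus (S \cup S^*) \qquad (p \in S), \]
where $S^* := \{p^* : p \in S\}$. Let $\gamma_i'$ be the product of the $(p\ x_p)$ with $f(p) = i$, followed by the $(x_p\ p^*)$ with $l(p) = i$. If $p = q^*$, then $f(p) \le l(q)$, so $(p\ x_p)$ precedes $(x_q\ q^*)$. Hence each $p \in S$ is moved exactly twice, first to $x_p$ and then to $p^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:history}]
Let $h_t$ be the number of holes at time $t$, so $|h_{t+1} - h_t| \le 1$. If $h_t \ge 1$, fix a sequence of shifts which takes the holes from their positions in $X_t$ into each zone of level $h_t$ in turn, and then to their positions in $Y_t$. In a zone with an exit, we put the holes on the first $h_t$ vertices of an exit. All these shifts take $O((T+1)m^2)$ moves.

We call each visit to a zone a \emph{station}, and the set of pebbles then in the zone its \emph{content}. At each station we insert a \emph{setting}: a permutation of the occupied vertices of the zone that can be performed by moves within it. A choice of all the settings is \emph{valid} if, starting from $X_0$, it meets the specification of every event and ends in $Y_T$. Valid settings exist by Lemma \ref{le:zones}(iii). Any valid choice defines a history, to which Lemma \ref{le:zones} applies.

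We shall repeatedly modify a valid choice. Call the trajectory of a pebble $p$ under the current choice the \emph{track} $p$. Changing the setting at a station with content $A$ amounts to inserting a permutation of the tracks in $A$. If the product of the inserted permutations, in chronological order, is the identity, then the new choice is valid, since no track is permuted before its pebble appears or after it disappears.

Running a $t$-routine $j$ times at a station produces a permutation that depends only on $j$ and the station, multiplied by any product of at most $j$ cycles of length $t$ that we wish. We now treat the stations in three steps. The setting of a station, as a permutation of vertices, is never changed after it has been treated.

\medskip\noindent
\textbf{Step 1:} level $1$. Let $B$ be a zone of level $1$. If $B$ is a cycle or $|B| \le 8$, every setting costs $O(|B|^2)$ moves. Otherwise Lemma \ref{le:one} applies. The parity of a setting is that of the closed walk made by the hole. So the possible settings are the even permutations if $B$ is bipartite, and all permutations otherwise. Each costs $O(|B|^3)$: run the routine $|B|$ times, after taking the hole round an odd cycle of $B$ if the parity requires it.

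Treat the stations of $B$ in chronological order. Consider one at time $t$, with content $A$, and let $t' > t$ be the next time with $h_{t'} \ge 1$. If there is none, pay $O(|B|^3)$. Otherwise $B$ or its parent has a station at time $t'$, with content $A'$ say, and $j := |A \setminus A'| \le 2(t'-t)$ by Lemma \ref{le:zones}(ii). If $j > |A| - 2$, keep the setting, at cost $O(j|B|^2)$. If not, a product of at most $j$ $3$-cycles can send $j$ given points to any $j$ places. So $j$ runs of the routine give a setting that agrees with the current one on the pebbles of $A \setminus A'$. This inserts a permutation of $A \cap A'$, which is even if $B$ is bipartite. We insert its inverse at the later station.

The stations of $B$ thus cost $O((T+|B|)|B|^2)$. As $\sum_B |B| \le 2m$, the total is $O((T+m)m^2)$.

\medskip\noindent
\textbf{Step 2:} levels $2, \dots, \kappa$. At a station of a zone $Z$ of level $h$, there is a $2$-routine whose length and cost are $O(s(Z)^2)$. Indeed, the holes fill one corridor of the graph $Z$, ending in a leaf, and every other corridor has at most $s(Z)+1$ vertices. If $h > s(Z) + 2$, disregard all but the first $s(Z) + 2$ vertices of the empty corridor. Lemma \ref{le:tree} applies to what remains, which has at most $2s(Z) + 2$ vertices. In particular, any setting costs $O(s(Z)^3)$.

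Let the \emph{scale} of $Z$ be $\lfloor \log_{1.05} s(Z) \rfloor$. By Lemma \ref{le:additive}, the scale does not decrease from child to parent, and a zone has at most one child of its own scale. So the zones split into \emph{towers}: maximal sequences of zones of one scale, each a child of the next. Of two tops of towers of the same scale, neither descends from the other, so the values of $s$ on these tops add up to at most $m$. Hence
\begin{equation} \label{eq:tops}
\sum_{Z \text{ top of a tower}} s(Z)^2 \le m \sum_{i \ge 0,\ 1.05^i \le m} 1.05^{i+1} = O(m^2).
\end{equation}
We treat the towers in order of increasing scale. By (\ref{eq:tops}), the following claim gives the total $O((T+m)m^2)$.

\begin{claim}
Let a tower have top $Z$, and let $s := s(Z)$. By changing only settings of the tower and of the parent of $Z$, we can make the stations of the tower cost $O((T+s)s^2)$ in all.
\end{claim}
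\begin{proof}
Let $H$ be the level of $Z$. A \emph{window} is an interval of $a \le \lceil s/100 \rceil$ times, all with $h_t \le H$. Suppose that the tower has stations in the window, with contents $A_1, \dots, A_r$ in order, and let $U$ be their union. The highest level in the window is that of a member $Z'$ of the tower, and each $A_i$ lies in the set $A_{Z'}(X_t)$ of the corresponding time. One of the latter sets has size $s(Z') \le s$. By Lemma \ref{le:zones}(ii),
\[ |U| \le s + 2(a-1) \le 1.02s, \qquad \text{while } |A_i| \ge s/1.05 > 0.95 s. \]
So Lemma \ref{le:window} applies to any $S \subseteq U$ with $|S| \le s/4$. Run the routine $j_i$ times at the $i$th station, and let $\pi_i$ be the permutation of tracks that this inserts if no offer is taken. By the lemma, at a total cost of $O(|S|s^2)$, we can make the product of the inserted permutations an element of $\Sym(U \setminus S)$. Validity is restored by inserting its inverse at the last of these stations, or at a later one, provided that its content includes $U \setminus S$.

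Now let $I$ be a maximal interval of times with $h_t \le H$, and let $a := |I|$.

\emph{Case 1: $a \le s/100$ and $0, T \notin I$.} Then $I$ is a window which begins and ends at level $H$. At the next time the parent of $Z$ has a station, with content $A'$ say. By Lemma \ref{le:zones}(ii), $|A_1 \cap A_r \cap A'| \ge s - 2a$. Take $S := U \setminus (A_1 \cap A_r \cap A')$, so that $|S| \le 4a$, and make the correction at the station of the parent. The stations of the tower in $I$ cost $O(as^2)$.

\emph{Case 2: otherwise.} Cut $I$ into at most $1 + 100a/s$ windows. In each, take $S := U \setminus A_r$, so that $|S| \le 0.07s$, and make the correction at the last station, whose setting then costs $O(s^3)$. The cost for $I$ is $O(s^3 + as^2)$. This is $O(as^2)$ except for the at most two intervals containing $0$ or $T$.

Summing over $I$ proves the claim.
\end{proof}

\medskip\noindent
\textbf{Step 3:} levels above $\kappa$. Here the content of a station consists of all the pebbles present. If consecutive stations of this kind occur at times $t < t'$, at most $2(t'-t)$ pebbles belong to the first and not to the second. As in Step 1, place these pebbles correctly with that many runs of the $2$-routine, and postpone the rest of the correction to time $t'$. The last station costs $O(m^3)$. The total is again $O((T+m)m^2)$.
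\end{proof}

\subsection{Transformations of arbitrary rank}

From now on $D$ is any digraph on $[n]$.

\begin{lemma} \label{le:upper}
If the strong components of $D$ have sizes $m_1, \dots, m_c$, then $\ell(D) = O(n \sum_i m_i^2)$.
\end{lemma}
\begin{proof}
Take a word expressing $\alpha \in \genset{D}$. After each prefix, put a pebble on every vertex of its image, and name that pebble by the preimage of the vertex. Delete the arcs $(a \to b)$ that act when $a$ is empty. Each remaining arc moves a pebble into a hole or merges two pebbles.

Fix a strong component $C$. An arc entering $C$ inserts or renames a pebble of $C$. An arc leaving $C$ removes one. A merge within $C$ removes one pebble and renames another. All other arcs within $C$ are moves. Each point of $[n]$ enters $C$ at most once and leaves it at most once, and there are fewer than $n$ merges. So the word induces a history on $C$ with $T \le 3n$.

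Replace the moves in every component by those of Theorem \ref{th:history}, keeping the arcs that cause events in their original order. Each such arc finds the same contents at its two ends as before. Hence the new word expresses $\alpha$, and its length is $\sum_i O(3n + (3n + m_i)m_i^2)$.
\end{proof}

The same proof applies to any initial configuration when there are no merges.

\begin{corollary}
Every solvable instance of pebble motion on a digraph with $n$ vertices has a solution with $O(n^3)$ moves.
\end{corollary}

\subsection{Transformations of rank two}

\begin{lemma} \label{le:rank2}
If $\alpha \in \genset{D}$ has rank $2$, then $\ell(D,\alpha) = O(n^2)$.
\end{lemma}
\begin{proof}
Take a word as in the proof of Lemma \ref{le:upper}. Colour each pebble by its final vertex, and do not distinguish pebbles of the same colour. Fix a strong component $C$, of size $m$. A configuration on $C$ is \emph{lean} if no equivalent configuration has two adjacent pebbles of the same colour.

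\begin{claim} \label{cl:lean}
Equivalent configurations with at most two pebbles are joined by $O(m)$ moves. If a configuration is not lean, then $O(m)$ arcs merge two pebbles of the same colour. A lean configuration with a hole and at least three pebbles can occur only if the underlying graph of $C$ is a path or a cycle, and its colours then alternate.
\end{claim}
\begin{proof}
For paths this is clear, and for cycles it follows from Lemmas \ref{le:rotation} and \ref{le:long}. In all other cases there are distinct vertices $x,y,v,z$ with edges $(x,v)$, $(y,v)$ and $(v,z)$. In a tree take a vertex of degree at least $3$; otherwise take a long cycle, and a chord or an edge entering it. Two pebbles can be shifted to $\{x,y\}$, moved to $v$ and $z$ in either order, and shifted to any two vertices. So they can be placed arbitrarily in $O(m)$ moves. If there are a hole and at least three pebbles, at most four shifts empty $v$ and fill $x,y,z$. Two of these three pebbles have the same colour, and two arcs merge them.
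\end{proof}

We keep the at most $2n$ arcs entering or leaving $C$, and rewrite those within $C$. We maintain a lean configuration $X$ that is equivalent to a configuration $X'$ obtained by deleting pebbles from the current configuration of the original word. A move or merge of the original word within $C$ preserves this property with no action on our part, since $X'$ is lean. Whenever $X$ is not lean, including at the start, we merge pebbles until it is. This also preserves the property. There are at most $m+n$ such merges, at $O(m)$ arcs each.

Consider an arc entering or leaving $C$ at $v$, which carries colour $c$ in the original word. In $X'$, the vertex $v$ is empty or has colour $c$. We arrange the same in $O(m)$ moves, and we proceed as if an entering arc always brings a pebble of colour $c$. If $X$ has no hole, then $X = X'$. If it has at most two pebbles, we move it to $X'$. Two cases remain.

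\emph{Case 1: a cycle.} As the colours alternate, $O(1)$ shifts along the cycle bring a pebble of colour $c$ to $v$. An entering arc then changes nothing. A leaving arc deletes this pebble, and all deletions of a pebble of colour $c$ give equivalent results. So the property is preserved.

\emph{Case 2: a path.} Match the pebbles of $X$ and $X'$ in order, and record whether each is before, on or after $v$. If at most four records differ, $O(1)$ shifts make them all agree, and the arc then has equivalent effects on the two configurations. Otherwise consider the second and third pebbles whose records differ, counting from $v$. Neither is first or last on the path, and one has colour $c$; bring it to $v$ by $O(1)$ shifts. An entering arc changes nothing. After a leaving arc and one merge, we have deleted two consecutive terms of the alternating sequence of colours. The result is a subsequence of whatever is obtained by deleting at most one term. So the property is preserved again.

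At the end $X'$ has at most two pebbles, and we move $X$ to $X'$. We have used $O(nm)$ arcs for $C$, and $O(n^2)$ for all components. In the new word, each arc between components carries its original colour or nothing. So the true configuration is always obtained from the one we maintain by deleting pebbles. Hence different colours never merge, and every pebble ends on the vertex given by its colour.
\end{proof}


\section{Digraphs attaining the bounds} \label{sec:lower}

All the digraphs in this section have a directed Hamiltonian path, so they are connected in the sense of \cite{CCGM}. We follow each point of $[n]$ through the prefixes of a word; points with different images are never on the same vertex. We may assume that $n$ is large.

\begin{lemma} \label{le:carousel}
Let a strong component $C$ of $D$ be a directed cycle of length $\nu$. Suppose that, during a factor of a word, $\nu - 1$ points stay on distinct vertices of $C$, and one of them advances at least $\nu - 1$ steps. Then the factor contains at least $(\nu-1)(\nu-2)$ arcs of $C$.
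\end{lemma}
\begin{proof}
The points keep their cyclic order and leave just one vertex free. So the distances they travel differ by at most one. No arc moves two of them.
\end{proof}

\begin{lemma} \label{le:lower-mu}
For $1 \le \mu \le n$, we have $\ell^\mu_{\max}(n) = \Omega(\mu n^2)$.
\end{lemma}
\begin{proof}
For $\mu \le 2$ use Theorem \ref{th:acyclic}. Otherwise let $k := \lfloor n/4 \rfloor$, $\nu := \min\{\mu,k\}$ and $t := \lfloor k/\nu \rfloor$. Divide a directed path on $[n]$ into $k$ \emph{sources}, then $t$ segments of $\nu$ vertices, then $k$ \emph{targets}, and then the rest. Close each segment into a cycle by an edge from its last vertex to its first. Let $\alpha$ map the sources onto the targets in order, fix the first $\nu - 2$ vertices of each segment, and send everything else to $n$.

A pebble can pass through a cycle with two holes: it enters a hole, is rotated to the last vertex, and leaves. So we can take the points with image $n$ to $n$, the foremost first, then take the sources to their targets, and finally rotate the fixed points home. Thus $\alpha$ is in the semigroup.

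In any word for $\alpha$, the fixed points stay on their cycles, so each cycle holds at most two sources at a time. Every source advances at least $\nu - 1$ steps on every cycle. By Lemma \ref{le:carousel}, the word has length at least $\frac12 tk(\nu-1)(\nu-2) = \Omega(\mu n^2)$.
\end{proof}

Three images are enough to keep a cycle almost full.

\begin{lemma} \label{le:lower-small}
For $3 \le r \le n/2$, we have $\ell_{\max}(n,r) = \Omega(n^3)$.
\end{lemma}
\begin{proof}
Write $n - r = k + \nu$, where $\nu$ is even and $k, \nu \ge n/4 - 2$. Let $D$ consist of the directed path
\[ s_k, \dots, s_1, u_1, \dots, u_\nu, x, y, z, w_1, \dots, w_{r-3} \]
and the edge $(u_\nu,u_1)$. Let $\alpha$ send $u_1, \dots, u_{\nu-2}$ alternately to $x$ and $y$, send $s_j$ to $z$ for odd $j$ and to $y$ for even $j$, send $u_{\nu-1}, u_\nu, x, y, z$ to $z$, and fix the $w_i$. It has rank $r$.

To express $\alpha$, first take $y, x, u_\nu, u_{\nu-1}$ to $z$. Then treat $s_1, s_2, \dots$ in turn. Pass the odd ones through the cycle to $z$, and merge each even one with a pebble of image $y$ that has been rotated to $u_1$. Finally take the pebbles of image $y$ out of the cycle, and then those of image $x$.

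Consider any word for $\alpha$. A point with image $x$ or $y$ that has left the cycle stays on $\{x,y\}$, and blocks the way from the cycle to $z$. So the points $u_1, \dots, u_{\nu-2}$ remain on the cycle until every odd $s_j$ has left it. During this time they occupy distinct vertices, because cyclically consecutive ones have different images.

For odd $j \le k-4$, the point $s_j$ reaches $u_\nu$ before $s_{j+4}$ reaches $u_1$. Otherwise $s_j, \dots, s_{j+4}$ would all be on the cycle, having moved only along the path. They would be on distinct vertices, since consecutive ones have different images. Three of them have image $z$, so the cycle would need $(\nu - 2) + 3$ vertices. Hence the first journeys of $s_1, s_5, s_9, \dots$ from $u_1$ to $u_\nu$ take place during disjoint factors. By Lemma \ref{le:carousel}, the word has length at least $\frac{k}{4}(\nu-1)(\nu-2)$.
\end{proof}

For large rank we adapt the cubic lower bound for pebble motion from \cite{KMS}.

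\begin{lemma} \label{le:lower-large}
For $n/2 \le r \le n-1$, we have $\ell_{\max}(n,r) = \Omega(n^3)$.
\end{lemma}
\begin{proof}
Let $D$ consist of a directed cycle $u_0, \dots, u_r$, the chord $(u_r,u_1)$, and a directed path through the other $n-r-1$ vertices into $u_0$. Let $\alpha$ send $u_j$ to $u_{r+1-j}$ for $1 \le j \le r$, and everything else to $u_r$. After merging the other points with $u_1$, we have $r$ pebbles and one hole on the cycle. A rotation followed by a move along the chord exchanges any two cyclically consecutive pebbles. So $\alpha \in \genset{D}$.

In any word for $\alpha$, the points $u_1, \dots, u_r$ stay on distinct vertices of the cycle, and the cyclic orientation of each of their $\binom{r}{3}$ triples is reversed. Orientations change only when one of these points crosses the chord, and then $r-2$ of them change. So there are at least $r(r-1)/6$ crossings. Between two consecutive crossings, the vertex not occupied by these points goes backwards from $u_r$ to $u_1$, which takes at least $r-1$ arcs.
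\end{proof}

Since $\sum_i m_i^2 \le \mu n$ when all $m_i \le \mu$, Lemmas \ref{le:upper} and \ref{le:lower-mu} prove Theorem \ref{th:main}. Theorem \ref{th:rank} follows for $r = 2$ from Theorem \ref{th:acyclic} and Lemma \ref{le:rank2}, and for $r \ge 3$ from Lemmas \ref{le:upper}, \ref{le:lower-small} and \ref{le:lower-large}.

Our arguments do not determine the leading constants. The proof of Lemma \ref{le:lower-large} gives $\ell_{\max}(n) \ge n^3/6 - O(n^2)$, while the constant in the upper bound is much larger.

\begin{problem}
Does $\ell_{\max}(n)/n^3$ converge and, if so, to what limit?
\end{problem}

\end{document}
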